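\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sp}{{\mathfrak S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Stability of the KdV solitary wave under the KP-I flow down to the scaling exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the KdV soliton of speed $0<c\le 4/\sqrt3$ under the KP-I flow on $\R\times(\R/2\pi\Z)$. We prove that a perturbation which is small in $H^{s,0}$ for some $s>-1/2$, whatever its $L^2$ norm and its energy, leaves the solution close to the translates of the soliton for all time, in a space of negative regularity. This fails for every $s<-1/2$, even in the sense of distributions. The main tool is a conserved quantity whose coercivity is proved without any perturbation expansion.
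\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with real solutions of the KP-I equation
\begin{equation}\label{KPI}
\partial_tu+u\partial_xu+\partial_x^3u-\partial_x^{-1}\partial_y^2u=0,\qquad x\in\R,\quad y\in S^1=\R/2\pi\Z .
\end{equation}
Among them are the KdV solitons $Q_c(x-ct)$, where $Q_c(x)=3c\ch^{-2}(\sqrt c\,x/2)$ and $c>0$. Their stability under the KdV flow goes back to Benjamin \cite{Be}.

We set $\hat u(\xi,n)=\frac1{2\pi}\int ue^{-i(\xi x+ny)}dxdy$ and use the norms
\[
\|u\|_{Z^s}=\|(1+|\xi|+|n/\xi|)^s\hat u\|_{L^2(\R\times\Z)},\qquad
\|u\|_{H^{s,0}}=\|(1+|\xi|)^s\hat u\|_{L^2(\R\times\Z)} .
\]
The energy space is $Z^1$. Ionescu and Kenig \cite{IK} solved \eqref{KPI} globally in $Z^2$. We shall work with the flow given by the following extension of their result.

\begin{theorem}[\cite{Ro}]\label{flow}
Equation \eqref{KPI} has a global continuous flow on $Z^1$, which conserves the $L^2$ norm and the energy. If $\partial_x^mu_0\in Z^1$ for every $m$, the solution is the unique one such that $\partial_x^mu\in C(\R;Z^1)$ for every $m$.
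\end{theorem}

The soliton is unstable for $c>4/\sqrt3$, see \cite{Za,RT1}. The next statement was proved by Rousset and Tzvetkov for $c<4/\sqrt3$ and by Yamazaki for $c=4/\sqrt3$. For $c<4/\sqrt3$, Robert \cite{Ro} extended it to all data in $Z^1$.

\begin{theorem}[\cite{RT,Ya}]\label{old}
Let $0<c\le4/\sqrt3$ and $\eps>0$. If $u_0\in Z^2$ and $\|u_0-Q_c\|_{Z^1}$ is small enough, then $\inf_{a}\|u(t,x+a,y)-Q_c(x)\|_{Z^1}<\eps$ for all $t\in\R$.
\end{theorem}

The proofs use the Hamiltonian as a Lyapunov functional, so the perturbation has to be small in the energy space. For other equations much less is needed. The KdV soliton is stable in $L^2$ \cite{MV} and in $H^{-1}$ \cite{BK,KV} under the KdV flow, and in $L^2$ under the KP-II flow \cite{MT}. For KP-I, the symmetry $u\mapsto\lambda^2u(\lambda^3t,\lambda x,\lambda^2y)$ of the equation on $\R^2$ singles out the space $H^{-1/2,0}$. We show that $-1/2$ is indeed the threshold.

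The distance to the soliton at later times will be measured in the norm
\[
\|u\|_{Y^\sigma}=\Big\|\Big(|\xi|+\frac{1+|n|}{|\xi|}\Big)^\sigma\hat u\Big\|_{L^2(\R\times\Z)},\qquad -\tfrac12<\sigma<0 .
\]
Up to equivalence, it differs from the $Z^\sigma$ norm only at the frequencies $n=0$, $|\xi|\le1$. It controls the isotropic $H^\sigma$ norm on every strip $|x-a|\le1$, uniformly in $a$. Here is our main result.

\begin{theorem}\label{stability}
Let $0<c\le4/\sqrt3$ and $-1/2<\sigma<s\le0$. Given $\eps>0$, one can find $\delta>0$ with the following property. If $u_0\in Z^1$ and
\[
\|u_0-Q_c\|_{H^{s,0}}<\delta,
\]
then the solution of \eqref{KPI} with data $u_0$ satisfies
\[
\sup_{t\in\R}\ \inf_{a\in\R}\ \|u(t,x+a,y)-Q_c(x)\|_{Y^\sigma}<\eps .
\]
\end{theorem}

The assumption $u_0\in Z^1$ only serves to define the solution. For $s<0$ the $L^2$ norm of the perturbation may be arbitrarily large, and no regularity in $y$ enters $\delta$.

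Theorem \ref{stability} contains Theorem \ref{old}. Indeed, suppose that a sequence of data converges to $Q_c$ in $Z^1$. By Theorem \ref{stability}, suitable translates of the solutions, taken at arbitrary times, converge weakly to $Q_c$. The conservation of the $L^2$ norm makes the convergence strong in $L^2$. The conservation of the energy and the inequality $\|u\|_{L^3}^2\lesssim\|u\|_{L^2}\|u\|_{Z^1}$ then make it strong in $Z^1$.

Our second result shows that the range of $s$ is optimal up to the endpoint, that the range of $c$ is optimal, and that a change of norm in the conclusion cannot be avoided.

\begin{theorem}\label{instability}
Let $c>0$ and $s<0$.

{\rm(i)} Assume that $s<-1/2$ or that $c>4/\sqrt3$. There is $\varphi\in C_c^\infty(\R\times S^1)$, with zero mean in $y$, such that every $H^{s,0}$ neighborhood of $Q_c$ contains some $u_0\in Z^1$ with
\[
\sup_{t,a\in\R}\Big|\int u(t,x+a,y)\varphi(x,y)\,dxdy\Big|\ge1 .
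\]

{\rm(ii)} Assume that $s>-1/2$. For every $\delta>0$ there is $u_0\in Z^1$ such that $\|u_0-Q_c\|_{H^{s,0}}<\delta$ and $\sup_t\inf_a\|u(t,x+a,y)-Q_c(x)\|_{H^{s,0}}>1/\delta$.
\end{theorem}

We do not settle the endpoint $s=-1/2$, nor the case $\sigma=s$ of Theorem \ref{stability}. The main step towards Theorem \ref{stability} is a bound which holds for data of any size.

\begin{theorem}\label{apriori}
Let $-1/2<\sigma<s\le0$ and $R>0$. There is $C>0$ such that $\sup_t\|u(t)\|_{Y^\sigma}\le C$ whenever $u_0\in Z^1$ and $\|u_0\|_{H^{s,0}}\le R$.
\end{theorem}

As in \cite{Ry,KVZ,KT}, the conserved quantities come from a perturbation determinant of the Lax operator. In those works the determinant is compared with a Sobolev norm through its power series. We can do this only at $t=0$, because the $H^{s,0}$ norm is not controlled later on. Instead, we identify an average of the logarithm of the determinant with a positive quantity, built from the Liv\v sic characteristic function of a dissipative operator. We then recover $u$ from this quantity through an exact identity, which plays the role of the Miura map. To deduce stability we follow the scheme of Killip and Vi\c san \cite{KV} for KdV: the soliton is characterized as a minimizer with a prescribed eigenvalue, and one concludes by concentration-compactness. The characterization uses the classical binary Darboux transformation \cite{MS}. The examples in Theorem \ref{instability} are taken from the explicit solutions of \cite{Za,PS,LGZZ}.

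Theorems \ref{apriori}, \ref{stability} and \ref{instability} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4} respectively.

\section{Proof of the a priori bound}\label{s2}
After the substitution $u\to2\sqrt3\,u(3^{-3/4}t,3^{-1/4}x,y)$, which we keep until the end of the paper, the equation reads
\begin{equation}\label{KP}
\partial_tu=V(u):=-u_{xxx}-6uu_x+3\partial_x^{-1}u_{yy}.
\end{equation}
The soliton becomes $q_\kappa=2\kappa^2\ch^{-2}(\kappa x)$ with $\kappa^2=\sqrt3c/4$. Thus $c\le4/\sqrt3$ means $\kappa\le1$, and $\|q_\kappa\|_{L^2}^2=\frac{32\pi}3\kappa^3$. We have $V(u)=[B_u,L_u]$ for the Lax pair
\[
L_u=i\partial_y+\partial_x^2+u,\qquad B_u=-4\partial_x^3-6u\partial_x-3u_x+3i\partial_x^{-1}u_y .
\]
We write $D=-i\partial_x$ and $\Sp_r$ for the Schatten classes. Recall from \cite{Si} that the function $\det_3(1+A)=\det((1+A)e^{-A+A^2/2})$ is holomorphic on $\Sp_3$. It vanishes exactly when $1+A$ is not invertible, and it equals $1+O(\|A\|_{\Sp_3}^3)$ near $A=0$.

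Throughout, $z=K+ib$ with $K>0$. Let $0<\theta<1$ and $\lambda=z^2+\theta$. The operator $e^{zx}(L_0-\lambda)e^{-zx}$ is the Fourier multiplier with symbol
\[
p=-(n+\theta+\xi^2-2b\xi)-2iK\xi .
\]
Locally uniformly in $(z,\theta)$, we have $|p|\approx\Lambda:=1+|\xi|+|n+\xi^2|$. Let $X^\beta$ be the space with norm $\|\Lambda^\beta\hat f\|_{L^2}$, and let $X=X^{1/2}$ and $X'=X^{-1/2}$. From now on we fix $\rho$ with $|s|<\rho<|\sigma|$.

\begin{lem}\label{schatten}
If $\theta=1/2$, $K\ge1$ and $|b|\le2K^2$, then
\[
\big\||p|^{-1/2}u|p|^{-1/2}\big\|_{\Sp_3}\lesssim K^{\rho-1/2}\|u\|_{H^{s,0}} .
\]
\end{lem}

\begin{proof}
Let $g(\xi)=1_{K|\xi|\le1}\sum_n|p|^{-2}$. For $K|\xi|\le1$ we have $|p|\approx|n+\frac12+2iz\xi|$. Moreover
\[
\int_\R|n+\tfrac12+2iz\xi|^{-2}d\xi=\frac{\pi}{K|2n+1|}.
\]
We use this for $|n|\le20K$, and $|p|\gtrsim|n|$ otherwise. This gives $\int g\lesssim K^{-1}\log(2+K)$.

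Fix a small $\alpha>0$. Then $\sum_n(|p|^{-1-\alpha}+|p|^{-2})\lesssim1+g(\xi)$. If $p_1,p_2$ are the values of $p$ at $(\xi_1,n_1)$ and $(\xi_1+\xi,n_1+n)$, we also have
\begin{equation}\label{pp}
\frac1{|p_1p_2|}\lesssim(1+|p_1|+|p_2|)^{-1+\alpha}\sum_{i=1,2}\big(|p_i|^{-1-\alpha}+|p_i|^{-2}\big).
\end{equation}
Write $u=\sum u_M$ over $M=K,2K,4K,\dots$. Here $u_K$ has frequencies $|\xi|\le K$, and the other $u_M$ have frequencies $M/2<|\xi|\le M$. Let $E_j$ be the projection on the $x$-frequencies in $I_j=[jM,(j+1)M)$. The operator $A=|p|^{-1/2}u_M|p|^{-1/2}$ is block tridiagonal with respect to the $E_j$. Hence $\|A\|_{\Sp_3}^3\lesssim\sum_j\|AE_j\|_{\Sp_2}^3$, and
\[
\|AE_j\|_{\Sp_2}^2\approx\sum_n\int|\hat u_M|^2w_j\,d\xi,\qquad w_j(\xi,n)=\sum_{n_1}\int_{I_j}\frac{d\xi_1}{|p_1p_2|}.
\]
If $M=K$ we use $|p_1|\ge K|\xi_1|$. If $M>K$ we use $|p_1-p_2|\gtrsim M(1+|\xi_1-\xi_*|)$, where $\xi_*$ depends only on $\xi,n,b$. In both cases \eqref{pp} gives $w_j\lesssim M^{-1+2\alpha}(1+|j-j_*|)^{-1+\alpha}$ for some $j_*=j_*(\xi,n)$. The exceptions are the $O(1)$ indices for which $I_j$ or $I_j+\xi$ meets the support of $g$, and for these $w_j\lesssim M^{-1+2\alpha}$.

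Therefore $\|w_j\|_{\ell^{3/2}}\lesssim M^{-1+2\alpha}$. Minkowski's inequality yields $\|A\|_{\Sp_3}\lesssim M^{-1/2+\alpha}\|u_M\|_{L^2}$. It remains to sum over $M$, with $\alpha\le\rho-|s|$.
\end{proof}

Every $\lambda\in\C\setminus(-\infty,0]$ can be written $\lambda=z^2+\theta$ as above. For $u\in H^{s,0}$ we set
\[
\Delta(\lambda;u)={\det}_3(1+p^{-1}u),
\]
where the operator acts on $X$. This does not depend on the choice of $\theta$. To see it, let $k_n=\sqrt{\lambda+n}$. The operator $G_\lambda=e^{-zx}p^{-1}e^{zx}$ acts on the mode $e^{iny}$ by convolution with
\begin{equation}\label{green}
-\frac{e^{-k_n|x|}}{2k_n}\quad(n\ge0),\qquad-\frac{\sinh(k_nx)}{k_n}1_{x<0}\quad(n<0),
\end{equation}
so it depends only on $\lambda$. Let $u,\chi\in C_c^\infty$ with $\chi=1$ on the support of $u$. Since $\chi\Lambda^{-1/2}\in\Sp_6$, we have $\Delta=\det_3(1+\chi G_\lambda u)$ on $L^2$. The claim follows for general $u$ by density.

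The function $\Delta$ is holomorphic in $(\lambda,u)$. It vanishes exactly when $L_u\psi=\lambda\psi$ has a nonzero solution with $e^{zx}\psi\in X$. By Lemma \ref{schatten}, $\Delta(\lambda+j;u)\to1$ as $j\to\infty$. More precisely, if $\|u\|_{H^{s,0}}\le R$, then
\begin{equation}\label{small}
|\Delta(\lambda;u)-1|\le C_RK^{3\rho-3/2}\le\tfrac12\qquad\text{for }\lambda\in z^2+[0,1],\quad K\ge K_0(R),\quad|b|\le K^2 .
\end{equation}

To obtain a conserved quantity we have to restore the quadratic term. Let $u\in C_c^\infty$, $k=\sqrt\lambda$ and $G'=e^{iy}G_{\lambda+1}e^{-iy}$. The kernel $G'$ is given by \eqref{green}, except that the mode $n=0$ now uses the second formula. Hence $G'-G_\lambda$ is the rank one kernel $e^{-k(x-x')}/4\pi k$. If $\Delta(\lambda+1;u)\neq0$, we get
\begin{equation}\label{T}
\Delta(\lambda;u)=\Delta(\lambda+1;u)\,T(k)\,e^{-t_1-t_2},\qquad T(k)=1-\frac1{4\pi k}\int e^{kx}u\psi .
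\end{equation}
Here $\psi=(1+G'u)^{-1}e^{-kx}$, and $t_1,t_2$ are the terms of degree one and two in $u$ of $\log T$. Thus $t_1=-\frac1{4\pi k}\int u$. In $t_2$, the term $-t_1^2/2$ replaces $G'$ by $(G'+G_\lambda)/2$. Symmetrizing in $(\xi,n)\to(-\xi,-n)$, we find
\[
t_2(k)=\frac1{16\pi k}\sum_n\int\frac{\hat u(\xi,n)\hat u(-\xi,-n)}{(\ell_++ik)(\ell_-+ik)}\,d\xi,\qquad\ell_\pm=\frac n{2\xi}\pm\frac\xi2 .
\]
For $u\in L^2$ we can therefore define the holomorphic function
\[
\cD(\lambda;u)=\Delta(\lambda;u)\exp\sum_{j\ge0}t_2\big(\sqrt{\lambda+j}\big).
\]

\begin{lem}\label{conserved}
If $u_0\in Z^1$, then $\cD(\lambda;u(t))$ does not depend on $t$.
\end{lem}

\begin{proof}
We first show that $d\cD(\lambda;u)[V(u)]=0$ when $u\in\partial_xC_c^\infty$. By analyticity we may take $\lambda$ real and large. By Cauchy's estimates, $d\log\cD(\lambda+j;u)\to0$ as $j\to\infty$. By \eqref{T}, $\cD(\lambda;u)/\cD(\lambda+1;u)=Te^{-t_1}$. Since $\int V(u)=0$, it suffices to prove that $dT[V(u)]=0$.

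Let $\psi^*=(1+{}^tG'u)^{-1}e^{kx}$, which solves the transposed equation. The functions $\psi,\psi^*$ are smooth, because $p^{-1}$ gains half a derivative. With $\phi=(B_u-4k^3)\psi$, we have for large $r$
\[
4\pi k\,dT[V(u)]=-\int\psi^*[B_u,L_u]\psi=\int\psi^*(L_u-\lambda)\phi=\Big[\int_{S^1}(\psi^*\phi_x-\psi^*_x\phi)\,dy\Big]_{x=-r}^{x=r}.
\]
Near $x=r$, the function $\phi$ is a combination of the $e^{-k_nx+iny}$ with $n\ge1$. For such $n$, the coefficient of $e^{-iny}$ in $\psi^*$ is also a multiple of $e^{-k_nx}$. Near $x=-r$, the function $\psi^*$ is a combination of the $e^{k_nx-iny}$ with $n\ge0$. For such $n$, the coefficient of $e^{iny}$ in $\phi$ is also a multiple of $e^{k_nx}$. Hence both boundary terms vanish.

By density, $d\cD(\lambda;u)[V(u)]=0$ whenever $u$ and $\partial_x^{-1}u_y$ belong to $H^3$. Now let $u$ be one of the regular solutions of Theorem \ref{flow}, and let $u^\eps$ be its convolution with a mollifier in $(x,y)$. Then $\partial_tu^\eps-V(u^\eps)=6(u^\eps u^\eps_x-(uu_x)^\eps)$ tends to zero in $L^2$, locally uniformly in $t$. So $\cD(\lambda;u(t))$ is constant. The continuity of the flow gives the general case.
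\end{proof}

When $\Delta(\cdot\,;u)$ has no zero on $z^2+[0,1]$, we consider the conserved quantity
\begin{equation}\label{P}
\cP_z(u)=-\int_0^1\log|\cD(z^2+\theta;u)|\,d\theta=\cQ_z(u)-\int_0^1\log|\Delta(z^2+\theta;u)|\,d\theta .
\end{equation}
Here $\cQ_z=-\re\int_z^\infty2k\,t_2(k)\,dk$, that is
\begin{equation}\label{Q}
\cQ_z(u)=\frac1{8\pi}\sum_n\int|\hat u|^2\Big(\frac1\xi\int_{\ell_-}^{\ell_+}\frac{K\,dr}{K^2+(r-b)^2}\Big)d\xi .
\end{equation}
The weight in brackets lies between $0$ and $\min(1/K,\pi/|\xi|)$.

We next show that $\cP_z$ dominates a positive quantity. Let $u\in C_c^\infty$ be real, and let $P_\pm=1_{\pm D>0}$. For $\eps>0$ and $\theta\in\R$ we put
\[
h=D^2-2bD,\qquad d=2K|D|+\eps,\qquad H_u=i\partial_y-h-\theta+u .
\]
For $\eps=0$, the operator $H_0-id\sgn D$ is $p$. We compare $H_u-id\sgn D$ with the dissipative operator $H_u+id$. The latter is Fredholm of index zero from $X$ to $X'$ and injective, hence invertible. The resolvent identity shows that
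\[
S=1-2id^{1/2}(H_u+id)^{-1}d^{1/2}
\]
is unitary on $L^2(\R\times S^1)$. Define
\[
J=P_-SP_+,\qquad\cE=\frac12\int_0^1\|J\|_{\Sp_2}^2\,d\theta .
\]

\begin{lem}\label{positive}
Assume that $\Delta(\cdot\,;u)$ has no zero on $z^2+[0,1]$ and that $T(z)\notin(-\infty,0]$. Then $\limsup_{\eps\to0}\cE\le\cP_z(u)$.
\end{lem}

\begin{proof}
Consider the $1$-periodic functions
\[
\Delta^\eps(\theta)={\det}_3\big(1+(H_0-id\sgn D)^{-1}u\big),\qquad\Delta'(\theta)={\det}_3\big(1+(H_0+id)^{-1}u\big).
\]
Let $J_1$ be the part of $J$ which is linear in $u$. We claim that
\begin{equation}\label{key}
\tfrac12\|J\|_{\Sp_2}^2\le\tfrac12\|J_1\|_{\Sp_2}^2-\log|\Delta^\eps|+\log|\Delta'| .
\end{equation}
First replace $u$ by the trace class operator $EuE$, where $E$ is the projection on $|\xi|,|n|\le N$. Since $H_u-id\sgn D=H_u+id-2idP_+$, the ordinary determinants satisfy
\[
\frac{\det(1+(H_0-id\sgn D)^{-1}u)}{\det(1+(H_0+id)^{-1}u)}=\det\big(P_+SP_+S_0^{-1}\big),
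\]
where the last one is taken on the range of $P_+$. Here $S_0$ is the value of $S$ at $u=0$, a unitary multiplier. As $S$ is unitary, the modulus of the right-hand side is $\det(1-J^*J)^{1/2}$. We take logarithms and remove from both sides the terms of degree at most two in $u$. This gives
\[
\log|\Delta^\eps|-\log|\Delta'|=\tfrac12\log\det(1-J^*J)+\tfrac12\|J_1\|_{\Sp_2}^2 ,
\]
and \eqref{key} follows for $EuE$. As $N\to\infty$, the determinants converge and $J$ converges in norm. So \eqref{key} holds by lower semicontinuity.

We now integrate \eqref{key} over $0<\theta<1$. By dissipativity, $\Delta'$ is holomorphic and has no zero for $\im\theta<\eps$. It tends to $1$ as $\im\theta\to-\infty$. Hence $\int_0^1\log|\Delta'|\,d\theta=0$.

The operator $J_1=2id^{1/2}P_-(H_0+id)^{-1}u(H_0+id)^{-1}P_+d^{1/2}$ sends $(\xi_1,n_1)$ to $(\xi_1+\xi,n_1+n)$, with $0<\xi_1<-\xi$. Let $d_1,d_2$ be the values of $d$ at these two frequencies, so that $d_1+d_2=2K|\xi|+2\eps$. The sum over $n_1$ and the integral in $\theta$ combine into
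\[
\int_\R\frac{d_1d_2\,dr}{(r^2+d_1^2)((r+\omega)^2+d_2^2)}=\frac{\pi(d_1+d_2)}{\omega^2+(d_1+d_2)^2},\qquad\omega=2\xi(\xi_1+\ell_+-b).
\]
Integrating in $\xi_1$, we find that $\frac12\int_0^1\|J_1\|_{\Sp_2}^2d\theta$ is given by \eqref{Q} with $K$ replaced by $K+\eps/|\xi|$. It tends to $\cQ_z(u)$ as $\eps\to0$.

Finally, $\Delta^\eps(\theta)\to\Delta(z^2+\theta;u)$ locally uniformly in $(0,1)$. By periodicity, it remains to show that $\log|\Delta^\eps(\theta)|$ stays bounded as $(\theta,\eps)\to0$ with $\theta\ne0$. On the modes $n\neq0$, the operator $\chi(H_0-id\sgn D)^{-1}\chi$ converges in $\Sp_3$. On the mode $n=0$, turning on $\eps$ changes the convolution kernel by
\[
\frac1{2\pi}\int e^{i\xi x}\Big(\frac1{p-i\eps\sgn\xi}-\frac1p\Big)d\xi=\frac1{2\pi z}\arctan\frac\eps\theta+O(\eps|\log\eps|),
\]
uniformly in $\theta$ and locally uniformly in $x$. Indeed, since $|p|\ge2K|\xi|$, one may replace $e^{i\xi x}$ by $1$ and drop $\xi^2$ from $p$ with this error, and the remaining integral is elementary. Thus, in $\Sp_3$,
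\[
\chi e^{-zx}(H_0-id\sgn D)^{-1}e^{zx}\chi=\chi\big(\vartheta G_{z^2}+(1-\vartheta)G'\big)\chi+o(1)
\]
for some $\vartheta\in[0,1]$ depending on $(\theta,\eps)$. As in \eqref{T}, $\Delta^\eps$ is then, up to $o(1)$, the product of $1-\vartheta+\vartheta T(z)$ and a factor which is bounded and bounded away from zero. The assumption on $T(z)$ concludes the proof.
\end{proof}

We can now prove that $\cP_z$ is coercive. Note that $u$ is not assumed to be small. Let
\[
\cR(M,z)=\{M\le|\xi|\le2M,\ |n-2b\xi|\le KM\},
\]
and let $\Pi_N$ be the projection on the compact set of frequencies $\{|\xi|+(1+|n|)/|\xi|\le N\}$.

\begin{lem}\label{coercive}
Let $u\in L^2$ be real and $K\ge1$. Assume that $\Delta(\cdot\,;u)$ has no zero on $z^2+[0,1]$. Then $\cP_z=\cP_z(u)\ge0$, and
\begin{equation}\label{c1}
\|\hat u\|_{L^2(\cR(M,z))}\lesssim K^{1/2}\big(\cP_z^{1/2}+\cP_z\big),\qquad1/K\le M\le K .
\end{equation}
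If $b=0$, then for all $N\ge1$ and $0<\nu<1$,
\begin{equation}\label{c2}
\|\Pi_Nu\|_{L^2}\le\big(1+C_N(\nu+K^{-1})\big)(8\pi K\cP_K)^{1/2}+C_{N,\nu}\cP_K .
\end{equation}
\end{lem}

\begin{proof}
We shall estimate $\int u\varphi_x$, where $\hat\varphi$ is smooth and supported in the relevant set of frequencies. By continuity we may assume that $u\in C_c^\infty$. The function $T$ is meromorphic and tends to $1$ at $+\infty$. After an arbitrarily small change of $z$, we may thus also assume that Lemma \ref{positive} applies. In particular $\cP_z\ge0$.

Let $U(y,y')$, $y\ge y'$, be the propagator on $L^2(\R)$ of the equation $\partial_yf=-i(h-u)f-df$. Its norm is at most $e^{-\eps(y-y')}$. For every $m$, the energy estimate and interpolation give
\[
\partial_y\|f\|_{H^m}^2\le-2\eps\|f\|_{H^m}^2+C\|f\|_{L^2}^2,
\]
so $U$ also decays exponentially on $H^m$. The operator $\Sigma(y)=i[u(\cdot,y),P_+]$ has kernel
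\[
-\frac{u(x,y)-u(x',y)}{2\pi(x-x')}.
\]
In Fourier variables its kernel is, on each of two quadrants, the restriction of a Schwartz function. So $\Sigma$ is trace class, even after multiplication on both sides by powers of $|D|$. The same is then true of
\[
\gamma(y)=\int_{-\infty}^yU(y,y')\Sigma(y')U(y,y')^*dy' ,
\]
which justifies the manipulations of traces below. This operator is self-adjoint, periodic in $y$, and solves
\begin{equation}\label{gamma}
\partial_y\gamma=-i[h-u,\gamma]-d\gamma-\gamma d+\Sigma .
\end{equation}
Integrating $\partial_{y'}(UP_\pm U^*)=U(2dP_\pm\mp\Sigma)U^*$, we get
\[
\gamma=\Gamma_+-P_+=P_--\Gamma_-,\qquad\Gamma_\pm(y)=2\int_{-\infty}^yU\,dP_\pm\,U^*dy'\ge0 .
\]
Hence $\gamma_-:=P_-\gamma P_-$ and $\gamma_+:=-P_+\gamma P_+$ are nonnegative. We also have
\[
(H_u+id)^{-1}F(y)=-i\int_{-\infty}^ye^{-i\theta(y-y')}U(y,y')F(y')\,dy' .
\]
Parseval's formula in $\theta$ therefore gives
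\[
\cE=2\int_{S^1}\int_{-\infty}^y\|d^{1/2}P_-UP_+d^{1/2}\|_{\Sp_2}^2\,dy'dy=\int_{S^1}\tr(d\gamma_-)\,dy .
\]
We multiply \eqref{gamma} successively by $1$, $P_+$ and $\gamma$, take the trace and integrate over $S^1$. This yields $\int\tr(d\gamma_+)=\cE$, then $\int\tr(\Sigma\gamma)=2\cE$, and finally $\int\tr(d\gamma^2)=\cE$. Let $\gamma(y;\xi_1,\xi_2)$ be the kernel of $\gamma$ in Fourier variables, and let $d_i=d(\xi_i)$. We have obtained
\begin{equation}\label{bounds}
\int_{S^1}\tr\big(d(\gamma_++\gamma_-)\big)dy=2\cE,\qquad\int(d_1+d_2)|\gamma|^2\,d\xi_1d\xi_2dy=2\cE .
\end{equation}

Now multiply \eqref{gamma} by $\varphi$. Since $\varphi$ commutes with $u$, we have $\tr(\varphi[u,\gamma])=0$. Thus $u$ appears only through $\tr(\varphi\Sigma)=\frac1{2\pi}\int u\varphi_x\,dx$, and we obtain the exact identity
\begin{equation}\label{miura}
\frac1{2\pi}\int u\varphi_x\,dxdy=\int_{S^1}\tr(\mathcal M\gamma)\,dy,\qquad\mathcal M=-\varphi_y+i[\varphi,h]+\varphi d+d\varphi .
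\end{equation}
With $\xi=\xi_1-\xi_2$, the kernel of $\mathcal M$ is $\frac1{2\pi}\sum_nm\,\hat\varphi(\xi,n)e^{iny}$, where
\[
m=d_1+d_2-i(n-2b\xi)-i\xi(\xi_1+\xi_2).
\]
Given $\nu>0$, let $\mathcal B$ be the region where $\xi_1,\xi_2$ have the same sign and $|\xi_1|,|\xi_2|\ge\nu$. Let $\mathcal A$ be its complement. On $\mathcal A$ we use Cauchy--Schwarz and the second identity in \eqref{bounds}. On $\mathcal B$ we use Schur's test and the first identity. We get
\begin{equation}\label{split}
\Big|\int u\varphi_x\Big|\le\Big(4\pi\cE\sum_n\iint_{\mathcal A}\frac{|m|^2|\hat\varphi|^2}{d_1+d_2}\,d\xi_1d\xi_2\Big)^{1/2}+2\cE\,\|\hat\varphi\|_{L^1}\sup_{\mathcal B}\frac{|m|}{\sqrt{d_1d_2}},
\end{equation}
where the supremum is restricted to the support of $\hat\varphi$.

For \eqref{c1} we take $\nu=M$. Then $|m|\lesssim d_1+d_2$. On $\mathcal A$ we have $|\xi_i|\le3M$, and on $\mathcal B$ we have $d_1\approx d_2$. The set $\cR(M,z)$ has measure $O(KM^2)$, so $\|\hat\varphi\|_{L^1}\lesssim K^{1/2}\|\varphi_x\|_{L^2}$. Letting $\eps\to0$ and using Lemma \ref{positive}, we obtain \eqref{c1} by duality.

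For \eqref{c2} we have $|m|\le(1+C_N/K)(d_1+d_2)$, and the supremum in \eqref{split} is at most $C_{N,\nu}$. For fixed $\xi$, the section of $\mathcal A$ has length $|\xi|+2\nu$, and on it $d_1+d_2\le2K(|\xi|+2\nu)+2\eps$. This gives \eqref{c2} in the same way.
\end{proof}

We can now finish the proof of Theorem \ref{apriori}. Let $\|u_0\|_{H^{s,0}}\le R$, $K\ge K_0(R)$ and $|b|\le K^2$. By \eqref{small}, \eqref{P} and \eqref{Q}, we have $\cP_z(u_0)\lesssim_RK^{2\rho-1}$. By Lemma \ref{conserved}, the zeros of $\Delta$ and the value of $\cP_z$ do not depend on time. Hence \eqref{c1} gives, for all $t$,
\begin{equation}\label{morrey}
\|\hat u(t)\|_{L^2(\cR(M,K+ib))}\le C_RK^\rho,\qquad K\ge\max(K_0,M,1/M),\quad|b|\le K^2 .
\end{equation}
The set where $|\xi|+(1+|n|)/|\xi|\approx K$ is covered by $O(\log K)$ sets $\cR(M,CK)$. Since $\rho<|\sigma|$, summing over dyadic $K$ proves Theorem \ref{apriori}. It also shows that
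\begin{equation}\label{tail}
\|u(t)-\Pi_Nu(t)\|_{Y^\sigma}\to0\quad\text{as }N\to\infty,\quad\text{uniformly in $t$ and in }\|u_0\|_{H^{s,0}}\le R .
\end{equation}

\section{Proof of the stability theorem}\label{s3}
We first show that, under the bound \eqref{morrey}, extreme frequencies have little effect on the Lax operator. This is where we need $b\neq0$.

\begin{lem}\label{product}
The norm of the multiplication by $u-\Pi_Nu$, from $X$ to $X'$, tends to zero as $N\to\infty$, uniformly for $u\in L^2$ satisfying \eqref{morrey} with fixed constants.
\end{lem}

\begin{proof}
Let $v=u-\Pi_Nu$. We decompose $\int vf\bar g$ dyadically. The piece $v_M$ has frequencies $M\le|\xi|<2M$, with $M\in2^\Z$. The pieces $f_{N_1}$ and $g_{N_2}$ have frequencies where $\Lambda\approx N_1$ and $\Lambda\approx N_2$. By symmetry we assume $N_2\le N_1$. We further restrict the $x$-frequency $\xi_1$ of $f$ to an interval of length $M$, centered at some $\xi_0$ with $|\xi_0|\lesssim N_1$. The $x$-frequency of $g$ then lies in a concentric interval of length $5M$.

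A frequency $(\xi,n)$ of $v$ contributes only if
\begin{equation}\label{res}
|n+\xi^2+2\xi\xi_1|\lesssim N_1 .
\end{equation}
It therefore belongs to $\cR(M,K-i\xi_0)$ with $K=C(K_0+M+N_1/M)$. Since $K^2\ge|\xi_0|$, the bound \eqref{morrey} applies.

For fixed $(\xi,n)$, \eqref{res} confines $\xi_1$ to a set of length $O(\min(M,N_1/M))$, and $n_1$ then takes $O(N_2)$ values. Moreover $\min(M,N_1/M)\approx N_1/(M+N_1/M)$. We apply Cauchy--Schwarz in the convolution, and then in the sum over the intervals. This gives
\[
\Big|\int v_Mf_{N_1}\bar g_{N_2}\Big|\lesssim(M+N_1/M)^{\rho-1/2}\|f\|_X\|g\|_X .
\]
The right-hand side is summable over $M$ and $N_2\le N_1$. For fixed $M,N_1,N_2$, the left-hand side vanishes when $N$ is large. The lemma follows.
\end{proof}

The second ingredient is a variational characterization of the soliton. It is the only place where the restriction on the speed is used.

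\begin{lem}\label{variational}
Let $0<\kappa\le1$, and let $q\in L^2$ be real with $\Delta(\kappa^2;q)=0$. Then $\|q\|_{L^2}\ge\|q_\kappa\|_{L^2}$. If equality holds, then $q$ is a translate of $q_\kappa$.
\end{lem}

\begin{proof}
We begin with a computation for smooth functions on $\R^2$. Let $u$ be real and $L_u\Psi=0$. Let $\Omega$ be a real function without zeros such that $\Omega_x=|\Psi|^2$ and $\Omega_y=-2\im(\bar\Psi\Psi_x)$. Set $\tilde u=u+2\partial_x^2\log|\Omega|$. The identity $i\Omega_y+\Omega_{xx}=2\Psi\bar\Psi_x$ gives $L_{\tilde u}(\Psi/\Omega)=0$. We also have
\[
\Omega_{yy}=4\partial_x|\Psi_x|^2-\Omega_{xxxx}-2u_x\Omega_x,\qquad\Omega_y^2=4\Omega_x|\Psi_x|^2-\Omega_{xx}^2 .
\]
With $g=\Omega_x/\Omega$, these two relations give
\begin{equation}\label{mass}
\tilde u^2-u^2=2\partial_y^2\log|\Omega|+\partial_xF,\qquad F=2g_{xx}+8gg_x+\tfrac83g^3+4ug-8\frac{|\Psi_x|^2}\Omega .
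\end{equation}
If $u=0$, $\Psi=e^{kx+ik^2y}$ and $\Omega=|\Psi|^2/(2\re k)$, then $F=\frac{16}3\re k^3$.

We shall also use the embedding $X^\beta\subset L^6\cap C_yL^2_x$ for $\beta>1/2$. It follows from the Strichartz estimate for $i\partial_y+\partial_x^2$ and the transference principle \cite[Section 2.6]{Tao}. By interpolation, $X^{2/5}\subset L^4$. Consequently
\begin{equation}\label{str}
p^{-1}:L^{4/3}\to X^{3/5}\subset L^4\cap L^6\cap C_yL^2_x .
\end{equation}

\emph{Step 1: the inequality.} Take real $q_n\in C_c^\infty$ with $q_n\to q$ in $L^2$. By Hurwitz's theorem, $\Delta(\lambda_n;q_n)=0$ for some $\lambda_n\to\kappa^2$. Let $z_n=(\lambda_n-3\kappa^2/4)^{1/2}$, which tends to $\kappa/2$. Let $L_{q_n}\psi_n=\lambda_n\psi_n$, where $f_n=e^{z_nx}\psi_n\in X$ and $\|f_n\|_{L^4}=1$. From $f_n=-p^{-1}(q_nf_n)$ we get $f_n\in H^m$ for every $m$.

By \eqref{str}, $f_n$ is bounded in $X^{3/5}$, so a subsequence converges in $L^4_{loc}$. Then $q_nf_n$ converges in $L^{4/3}$, and $f_n$ converges in $X^{3/5}$. We write the limit as $e^{\kappa x/2}\psi$. Thus $\psi\ne0$ and $L_q\psi=\kappa^2\psi$.

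We apply \eqref{mass} with
\[
u=q_n,\qquad\Psi=\Psi_n=e^{i\lambda_ny}\psi_n,\qquad\Omega=-\tau_n,\qquad\tau_n=\int_x^\infty|\Psi_n|^2dx' .
\]
Let $\mu_j=\sqrt{\lambda_n+j}$, with $\re\mu_j\ge0$. To the right of the support of $q_n$, the function $\psi_n$ is a series in the $e^{-\mu_jx+ijy}$ with $j\ge0$. This series is not zero, since otherwise $\Delta(\lambda_n+j;q_n)=0$ for all $j\ge0$. Its first nonzero term dominates. Hence $\tau_n>0$ everywhere, and as $x\to+\infty$,
\[
F\to-\tfrac{16}3\re\mu_j^3\le-\tfrac{16}3\re\mu_0^3 .
\]
To the left of the support, the only growing exponentials allowed in $\psi_n$ are the $e^{-\mu_jx+ijy}$ with $j<0$ and $\re\mu_j>0$. If some are present, the one with the largest $j$ dominates. Then, as $x\to-\infty$,
\[
F\to-\tfrac{16}3\re\mu_j^3\ge-\tfrac{16}3(\re\mu_{-1})^3 .
\]
If none is present, then $\psi_n$ is bounded with all its derivatives on the left, up to a term linear in $x$ when some $\mu_j$ vanishes. For each $y$, either $\tau_n\to\infty$, at a cubic rate if the linear term is present, or $\Psi_n(\cdot,y)$ is square integrable and tends to zero with its derivatives. In both cases $F\to0$, boundedly.

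Since $\kappa\le1$, we have $\re\mu_{-1}\to0$ as $n\to\infty$. The function $\partial_y\log\tau_n$ is periodic in $y$. Integrating \eqref{mass} over the cylinder, we find that $\tilde q_n=q_n+2\partial_x^2\log\tau_n$ satisfies
\[
\|\tilde q_n\|_{L^2}^2\le\|q\|_{L^2}^2-\tfrac{32\pi}3\kappa^3+o(1).
\]
This proves the inequality. In case of equality, $\tilde q_n\to0$ in $L^2$.

\emph{Step 2: a lower bound.} Let $\Psi=e^{i\kappa^2y}\psi$ and $\tau=\int_x^\infty|\Psi|^2dx'$. Then $\tau_n\to\tau$ locally uniformly, and $\tau\lesssim e^{-\kappa x}$. We show that $\tau$ does not vanish.

Put $k_j=\sqrt{\kappa^2+j}$ for $j\ge0$, and $k_{-1}=0$. For $a\in(k_{j-1},k_j)$, let $G^a$ be the inverse of $L_0-\kappa^2$ in the spaces with weight $e^{ax}$. If $e^{ax}\psi\in L^4$, then $\psi=-G^a(q\psi)$, and so $\Delta(k_j^2;q)=0$. There is therefore a largest $j\ge0$ for which such an $a$ exists. Fix this $a$, and fix $a'\in(k_j,k_{j+1})$. Set
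\[
\omega_r=\min\big(e^{a(x-r)},e^{a'(x-r)}\big),\qquad A(r)=\|\omega_r\psi\|_{L^4}.
\]
By monotone convergence, $e^{a'r}A(r)\to\infty$ as $r\to+\infty$. Consider
\[
\phi_r=-G^a(1_{x>r}q\psi)-G^{a'}(1_{x<r}q\psi).
\]
By \eqref{str}, for every $r_0$ we have
\[
\|\omega_r\phi_r\|_{L^4\cap L^\infty_yL^2_x}\lesssim\|\omega_rq\psi\|_{L^{4/3}}\le\|q\|_{L^2(x>r_0)}A(r)+C(r_0)e^{-a'r}.
\]
The left-hand side is thus $o(A(r))$. The difference $\psi-\phi_r$ solves the free equation and belongs to $\omega_r^{-1}L^4$. It is therefore equal to $c(r)e^{-k_j(x-r)+ijy}$, and necessarily $|c(r)|\approx A(r)$. For large $r$ and all $y$, this gives
\[
\tau(r,y)\gtrsim A(r)^2\ge e^{-2a'r}.
\]
As $\tau$ is nonincreasing in $x$, we conclude that $1/\tau\lesssim1+e^{2a'x}$.

\emph{Step 3: the case of equality.} We can now pass to the limit in $L_{\tilde q_n}(\Psi_n/\tau_n)=0$ and in the definition of $\tilde q_n$. With $\Phi=\Psi/\tau$, we get
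\[
L_0\Phi=0,\qquad q=2\partial_x^2\log(1/\tau),\qquad\frac1\tau=m(y)+\int_{-\infty}^x|\Phi|^2dx' .
\]
The function $e^{-i\kappa^2y}\Phi$ is periodic in $y$ and square integrable for $x<0$, and its growth for $x>0$ is limited by Step 2. Since $\kappa\le1$, it follows that
\[
\Phi=\sum_{l=0}^jc_le^{k_lx+ik_l^2y}.
\]
The relation $\partial_y\tau_n=2\im(\bar\Psi_n\partial_x\Psi_n)$ passes to the limit, because $X\subset L^2_yH^{1/2}_x$. It gives $\partial_y(1/\tau)=-2\im(\bar\Phi\Phi_x)$, so $m$ is constant. Moreover $m>0$, because $1/\tau\gtrsim e^{\kappa x}$ while $\int_{-\infty}^x|\Phi|^2=O(e^{2\kappa x})$ at $-\infty$.

Finally we apply \eqref{mass} with $u=0$, the function $\Phi$ and $\Omega=1/\tau$. It gives $\|q\|_{L^2}^2=\frac{32\pi}3k_l^3$, where $l$ is the largest index with $c_l\ne0$. Hence $l=0$, and $q$ is a translate of $q_\kappa$.
\end{proof}

We now have all that is needed for Theorem \ref{stability}. Let $u_n$ be solutions such that $u_n(0)\in Z^1$ and $u_n(0)\to q_\kappa$ in $H^{s,0}$. Let $t_n\in\R$ and $v_n=u_n(t_n)$. We must show that a subsequence of translates of $v_n$ converges to $q_\kappa$ in $Y^\sigma$. The $v_n$ satisfy \eqref{morrey} and \eqref{tail} uniformly.

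For each large $K$ we have $\cP_K(v_n)=\cP_K(u_n(0))\to\cP_K(q_\kappa)$. We use \eqref{Q}, and \eqref{small} for $q_\kappa\in L^2$ with an exponent $\rho<1/6$. This gives
\[
8\pi K\cP_K(q_\kappa)\le\|q_\kappa\|_{L^2}^2+o(1)\qquad\text{as }K\to\infty .
\]
In \eqref{c2} we let $n\to\infty$, then $K\to\infty$, and then $\nu\to0$. We obtain
\begin{equation}\label{upper}
\limsup_{n\to\infty}\|\Pi_Nv_n\|_{L^2}\le\|q_\kappa\|_{L^2}\qquad\text{for every }N .
\end{equation}

The function $\ch^{-1}(\kappa x)$ is an eigenfunction of $L_{q_\kappa}$, so $\Delta(\kappa^2;q_\kappa)=0$. By Hurwitz's theorem, $\Delta(\cdot\,;u_n(0))$ has a zero $\lambda_n\to\kappa^2$. By Lemma \ref{conserved}, $\Delta(\lambda_n;v_n)=0$. Let $p_n$ be the symbol $p$ with $\theta=3\kappa^2/4$ and $z^2=\lambda_n-\theta$. There exist $f_n$ such that
\begin{equation}\label{eigen}
p_nf_n+v_nf_n=0,\qquad\|f_n\|_X=1 .
\end{equation}
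Then $\|v_nf_n\|_{X'}\gtrsim1$. By Lemma \ref{product}, $\|(\Pi_Nv_n)f_n\|_{L^2}\gtrsim1$ for some fixed $N$. Let $\mathcal C_j=[j,j+1]\times S^1$. By the Sobolev inequality, $\sum_j\|\Pi_Nv_n\|_{L^\infty(\mathcal C_j)}^2$ is bounded. Hence $\sup_j\|f_n\|_{L^2(\mathcal C_j)}\gtrsim1$.

After a translation in $x$ and an extraction, $f_n$ converges to some $f\neq0$, weakly in $X$ and strongly in $L^2_{loc}$. By \eqref{upper}, we may also assume that $\Pi_Nv_n\rightharpoonup\Pi_Nq$ in $L^2$ for every $N$, where $q$ is real and $\|q\|_{L^2}\le\|q_\kappa\|_{L^2}$. For each $N$, the product $(\Pi_Nv_n)f_n$ converges to $(\Pi_Nq)f$ in the sense of distributions. Lemma \ref{product} then allows us to pass to the limit in \eqref{eigen}. We get $\Delta(\kappa^2;q)=0$. By Lemma \ref{variational}, $q=q_\kappa$ after one more translation.

Using \eqref{upper} again, we have for $N'\ge N$
\[
\limsup_n\|\Pi_N(v_n-q_\kappa)\|_{L^2}^2\le\limsup_n\|\Pi_{N'}(v_n-q_\kappa)\|_{L^2}^2\le\|q_\kappa\|_{L^2}^2-\|\Pi_{N'}q_\kappa\|_{L^2}^2 .
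\]
The right-hand side tends to zero as $N'\to\infty$. So $\Pi_N(v_n-q_\kappa)\to0$ in $L^2$ for every $N$. Together with \eqref{tail}, this gives $v_n\to q_\kappa$ in $Y^\sigma$, and Theorem \ref{stability} is proved.

\section{Proof of the instability theorem}\label{s4}
For $\re k>0$ let $e_k=e^{kx+ik^2y-4k^3t}$. If $\Psi\neq0$ is a finite linear combination of such functions and $m\ge0$ is a constant, then
\begin{equation}\label{gram}
u=2\partial_x^2\log\tau,\qquad\tau=m+\int_{-\infty}^x|\Psi|^2dx',
\end{equation}
is a solution of the KP-I equation, see \cite[Section 2]{LGZZ}. In the examples below $u$ is periodic in $y$. Both $u$ and $\partial_x^{-1}u_y=2\partial_x\partial_y\log\tau$ decay exponentially in $x$ with all their derivatives. So $u$ is the solution of \eqref{KP} given by Theorem \ref{flow}.

The case $\kappa>1$ of (i) is due to Zakharov \cite{Za}. Take $m=1$ and $\Psi=\sqrt{2\kappa}\,e_\kappa+\eps e_\mu$, with $\mu=\sqrt{\kappa^2-1}$. Then $u(0)\to q_\kappa$ in $L^2$ as $\eps\to0$. Let $t\to+\infty$, in the frame moving with speed $4(\kappa^2+\kappa\mu+\mu^2)$. The constant $m$ becomes negligible, and $u$ converges locally to a translate of a wave which depends on $y$ and is independent of $\eps$. A suitable $\varphi=\chi(x)e^{iny}$ with $n\neq0$ has the required property.

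For the other statements, let $\kappa>0$ be arbitrary and $0<\beta\le1$. Put
\[
k_j=\sqrt{(\kappa+i\beta)^2-j}=a_j+ib_j,\qquad j\ge0 .
\]
Then $a_jb_j=\kappa\beta$ and $b_j^2-a_j^2=j+\beta^2-\kappa^2$. The sequence $a_j$ decreases from $a_0=\kappa$. For large $j$ we have $b_j\approx j^{1/2}$ and $a_j\approx\beta j^{-1/2}$. Moreover
\[
4\re k_j^3=w(a_j),\qquad w(a)=4a^3-12\kappa^2\beta^2/a .
\]
We use \eqref{gram} with $m=0$ and $\Psi=\sum_{j\in\mathcal J}c_j\sqrt{2a_j}\,e_{k_j}$, where $\mathcal J$ is finite and $c_j>0$. When $\mathcal J=\{j,l\}$ with $j<l$, the solution is at each time a translate of
\begin{equation}\label{chain}
W_{j,l}=2\alpha^2\ch^{-2}(\alpha x)+2\partial_x^2\log\Big(1+\mu\,\frac{\cos(\xi x-(l-j)y)}{\ch(\alpha x)}\Big),
\end{equation}
where
\[
\alpha=a_j-a_l,\qquad\xi=b_l-b_j,\qquad\mu=\frac{2\sqrt{a_ja_l}}{|k_j+\bar k_l|}<1 .
\]
In general, since the exponentials are linearly independent,
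\[
\tau\approx e^{-4\kappa\beta y}\sum_{j\in\mathcal J}c_j^2e^{2(a_jx-w(a_j)t)} .
\]
The solution is exponentially small wherever a single term dominates. Suppose that the points $(a_j,w(a_j))$, $j\in\mathcal J$, are the vertices of a strictly concave polygonal line. As $t\to-\infty$, at most two terms are then comparable to the largest one at any point, and they are consecutive. So $u(t)$ is, up to $o(1)$ in $L^2$, a sum of translates of the $W_{j,l}$, with $j,l$ consecutive in $\mathcal J$. The mutual distances of these waves tend to infinity.

Let $N$ be large. We take $\mathcal J\subset\{0,\dots,2N\}$ containing $0$ and $2N$, with $c_0=c_{2N}=1$. When the other coefficients tend to zero, $u(0)$ converges in $L^2$ to $W_{0,2N}$, up to a translation in $y$. For this wave, $\xi\approx N^{1/2}$ and $\mu\approx\beta^{1/2}N^{-3/4}$. Expanding the logarithm in \eqref{chain}, we get
\begin{equation}\label{initial}
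\|W_{0,2N}-q_\kappa\|_{H^{s,0}}\lesssim\mu\xi^{2+s}+\mu^2\xi^2+a_{2N}\lesssim\big(\beta N^{1/2+s}\big)^{1/2}+N^{-1/2}.
\end{equation}

To prove (i) for $s<-1/2$, take $\beta=1$ and $\mathcal J=\{0,1,2N\}$. The right-hand side of \eqref{initial} tends to zero as $N\to\infty$. Since $w(a_{2N})\to-\infty$, the concavity condition holds for large $N$. As $t\to-\infty$, the solution therefore emits the wave $W_{0,1}$. This wave depends on $y$ and is independent of $N$ and $c_1$, so we can choose $\varphi$ as before.

To prove (ii), take $\beta=N^{-(1+s)/2}$ and $\mathcal J=\{0\}\cup\{N,\dots,2N\}$. Again the right-hand side of \eqref{initial} tends to zero. On $[a_{2N},a_N]$ the function $w$ is strictly concave and $w'\gtrsim N$. Its chord between $a_N$ and $a_0$ has slope $O(N^{1/2})$. So the concavity condition holds, and the solution emits the $N$ waves $W_{j,j+1}$, $N\le j<2N$. For each of them,
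\[
\xi\approx N^{-1/2},\qquad\alpha\approx\beta N^{-3/2},\qquad\mu\approx\beta .
\]
By \eqref{chain}, the coefficient of $e^{iy}$ in $W_{j,j+1}$ is $-\mu\xi^2e^{-i\xi x}\ch^{-1}(\alpha x)$, up to a relative error $o(1)$ in $L^2$. Its squared norm is of order $\mu^2\xi^4/\alpha\approx\beta N^{-1/2}$, and its Fourier transform concentrates in $[-1,1]$. Waves which move far apart are asymptotically orthogonal. Hence
\[
\liminf_{t\to-\infty}\|\hat u(t,\cdot,1)\|_{L^2(-1,1)}^2\gtrsim\beta N^{1/2}=N^{|s|/2}.
\]
The translates of $q_\kappa$ have no component on the mode $n=1$, so (ii) follows by taking $N$ large. The symmetry $(t,x)\to(-t,-x)$ gives the same examples for positive times. Theorem \ref{instability} is proved.

\end{document}
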